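\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{uthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\HOM}{\mathcal{H}om}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rcal}{\mathcal{R}}
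\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kac}{\mathsf{K}_\mathsf{ac}}
\newcommand{\inj}[1]{\mathsf{Inj}(#1)}
\newcommand{\fp}[1]{\mathsf{fp}(#1)}
\newcommand{\Mod}[1]{\mathsf{Mod}\mbox{-}#1}
\newcommand{\Abfs}[1]{\mathsf{Ab4}^*\mbox{-}#1}
\newcommand{\id}{\mathsf{id}}
\newcommand{\newterm}[1]{\textbf{#1}}

\title{On the existence and invariance of Krause's recollement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the Grothendieck categories for which Krause's recollement exists. It exists whenever the derived category is dualizable, and so whenever it is compactly generated, with no finiteness condition on the Grothendieck category. For locally coherent categories, dualizability is also necessary. We construct a locally finite category which admits the recollement although its derived category has no non-zero compact objects. Finally, we prove that the recollement is determined by the bounded derived category.
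\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The derived category of a Grothendieck category $\Gcal$ is the quotient of the homotopy category $\K(\inj\Gcal)$ of complexes of injectives by the subcategory $\Kac(\inj\Gcal)$ of acyclic ones. The quotient functor $Q$ always has a right adjoint, given by dg-injective resolutions. Krause \cite{K05} discovered that it often has a left adjoint too, so that there is a recollement
\[\begin{tikzcd}[column sep=2pc]
\Kac(\inj\Gcal) \arrow{r} &
\K(\inj\Gcal) \arrow[shift left=2]{l} \arrow[shift right=2]{l} \arrow{r} &
\D(\Gcal). \arrow[shift left=2]{l} \arrow[shift right=2]{l}
\end{tikzcd}\]
He proved this for $\Gcal$ locally noetherian with $\D(\Gcal)$ compactly generated. He deduced that products of acyclic complexes of injectives are then acyclic, and asked in which generality this is true \cite[\S4]{K05}. Neeman \cite{Nee14} showed that it can fail, even for a locally noetherian category.

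Two kinds of sufficient conditions have been found since. The first concerns projective dimension. Becker \cite{Bec14} constructed the recollement over any ring, Šťovíček \cite{St} for locally coherent categories with finitely presented generators of finite projective dimension, and Gillespie \cite[\S5]{Gil} for all Grothendieck categories with generators of finite projective dimension. The second concerns compact objects. Hrbek and Pavon \cite[Theorem~2.15]{HP} proved that the recollement exists if $\Gcal$ is locally coherent and $\D(\Gcal)$ is compactly generated.

In Section~\ref{sec:existence} we remove the first hypothesis of the theorem of Hrbek and Pavon, and we weaken the second one to a condition which is necessary in their setting. We call $\D(\Gcal)$ \emph{dualizable} if it is a retract of a compactly generated triangulated category by means of coproduct-preserving triangle functors. A \emph{stable effacement} is an epimorphism $p$ of $\Gcal$ such that $\Hom_{\K(\Gcal)}(p,X)=0$ for all $X\in\Kac(\inj\Gcal)$.

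\begin{uthm}[\ref{thm:criterion}, \ref{thm:dualizable}, \ref{thm:coherent}]
Let $\Gcal$ be a Grothendieck category.
\begin{enumerate}
\item Krause's recollement exists for $\Gcal$ if and only if products of acyclic complexes of injectives are acyclic, if and only if every object is the target of a stable effacement.
\item If $\D(\Gcal)$ is dualizable, for instance compactly generated, then Krause's recollement exists for $\Gcal$.
\item If $\Gcal$ is locally coherent, then Krause's recollement exists for $\Gcal$ if and only if $\D(\Gcal)$ is dualizable.
\end{enumerate}
\end{uthm}

In the locally coherent case we also translate these conditions into a property of Yoneda products in the small abelian category $\fp\Gcal$. Part (1) recovers Gillespie's condition at once, and it applies to every category satisfying Roos' axiom $\Abfs d$. It may be compared with the recent theorem of Estrada and Gillespie \cite{EG}, who show that the Gorenstein injective cotorsion pair is complete exactly when there are generators orthogonal to the \emph{totally} acyclic complexes of injectives. For the recollement, the corresponding condition on generators is too strong, and one has to work with morphisms.

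Is dualizability really weaker than compact generation here? If $\Gcal$ is locally finitely presented and has exact products, we show that $\D(\Gcal)$ is always compactly generated (Proposition~\ref{prop:exact-products}). Thus the categories without enough finitely generated projectives found in \cite{MPSV,Kan} do not separate the two notions. In Section~\ref{sec:example} we separate them as soon as products are allowed to have cohomological dimension one.

\begin{uthm}[\ref{thm:example}]
There is a non-zero locally finite Grothendieck category $\Gcal$ satisfying $\Abfs 1$ for which Krause's recollement exists, but such that $\D(\Gcal)$ has no non-zero compact object and $\Gcal$ has no non-zero object of finite projective dimension.
\end{uthm}

None of the earlier existence results listed above applies to this category. In particular, the converse of Krause's original theorem is false.

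Section~\ref{sec:equivalence} compares the recollements of different categories. Hrbek and Pavon \cite[Theorem~4.10]{HP} proved that the recollement of a commutative noetherian ring is equivalent to that of any locally coherent heart of a bounded cotilting complex over it. We show that only the derived equivalence matters.

\begin{uthm}[\ref{thm:invariance}]
Let $\Gcal$ and $\Hcal$ be Grothendieck categories such that $\D^b(\Gcal)$ and $\D^b(\Hcal)$ are triangle equivalent. Then there is a triangle equivalence $\K(\inj\Gcal)\cong\K(\inj\Hcal)$ preserving and reflecting acyclicity. Consequently, Krause's recollement exists for $\Gcal$ if and only if it exists for $\Hcal$, and the two recollements are then equivalent.
\end{uthm}

This covers all bounded cotilting complexes over all rings. Related results are Virili's extension of bounded (co)tilting equivalences to unbounded derived categories \cite{Vi}, the coderived equivalences which Positselski and Šťovíček \cite{PS} attach to (co)tilting objects of abelian categories, and Lurie's universal property of $\K(\inj\Gcal)$ \cite[\S C.5.8]{Lur}. Our proof describes $\K(\inj\Gcal)$ as a completion of $\D^b(\Gcal)$ by Cauchy sequences. This notion is taken from \cite{K20}, where it is used to complete categories of perfect complexes.

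\section{Preliminaries}

Here we fix the notation and collect the known results on which we rely. Throughout, $\Gcal$ is a Grothendieck category and complexes are graded cohomologically.

\subsection{Complexes of injectives}\label{prelim:complexes}
We abbreviate $\Hom_{\K(\Gcal)}$ to $\Hom_\K$ and $\Hom_{\D(\Gcal)}$ to $\Hom_\D$, and we view objects of $\Gcal$ as complexes in degree zero. The cocycles of a complex $X$ are denoted by $Z^jX$. Thus $\Hom_\K(U,X)$, for $U\in\Gcal$, is the group of morphisms $U\to Z^0X$ modulo those which lift to $X^{-1}$.

For $X\in\Kac(\inj\Gcal)$, let $\zeta_n\in\Ext^1_\Gcal(Z^{-n}X,Z^{-n-1}X)$ be the class of the extension with middle term $X^{-n-1}$. Dimension shifting gives isomorphisms
\begin{equation}\label{eq:shift}
\Hom_\K(U,X)\xrightarrow{\ \sim\ }\Ext^n_\Gcal(U,Z^{-n}X),\qquad f\mapsto \zeta_{n-1}\cdots\zeta_0 f\qquad(n\geq 1).
\end{equation}

The inclusion $\K(\inj\Gcal)\subseteq\K(\Gcal)$ has a left adjoint $I_\lambda$, and the unit $Y\to I_\lambda Y$ is a quasi-isomorphism; see \cite{K12,Nee14}. If $Y$ is bounded below, the unit is an injective resolution. Products in $\K(\inj\Gcal)$ are computed termwise, and coproducts are obtained by applying $I_\lambda$ to termwise coproducts.

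Every complex has a dg-injective resolution \cite{Ser}. Hence $Q\colon\K(\inj\Gcal)\to\D(\Gcal)$ is a Verdier localization with kernel $\Kac(\inj\Gcal)$, and it has a right adjoint. Bounded below complexes of injectives are dg-injective. The termwise product of a family of dg-injective complexes is its product in $\D(\Gcal)$. Following \cite{Roo}, we say that $\Gcal$ satisfies $\Abfs d$ if $H^n(\prod_iE_i)=0$ for all $n>d$ and every family $(E_i)$ of injective resolutions of objects of $\Gcal$.

If $\Gcal$ is locally coherent, then $\K(\inj\Gcal)$ is compactly generated and $I_\lambda$ induces an equivalence
\begin{equation}\label{eq:stovicek}
\D^b(\fp\Gcal)\cong\K(\inj\Gcal)^c
\end{equation}
onto its compact objects \cite[Corollary~6.13]{St}. Moreover, $\D(\Gcal)^c\subseteq\D^b(\fp\Gcal)$ in this case \cite[Proposition~2.10]{HP}.

\subsection{Homotopy colimits}\label{prelim:hocolim}
A \newterm{homotopy colimit} of a sequence $Y_0\to Y_1\to\cdots$ in a triangulated category with coproducts is a cone $Y$ of $1-\mathsf{shift}\colon\coprod_n Y_n\to\coprod_n Y_n$. It is preserved by coproduct-preserving triangle functors. The map $\Hom(Y,X)\to\varprojlim\Hom(Y_n,X)$ is surjective for every $X$, and $\varinjlim\Hom(C,Y_n)\to\Hom(C,Y)$ is bijective for every compact $C$. In $\K(\Gcal)$ and in $\D(\Gcal)$ we have $H^jY\cong\varinjlim H^jY_n$.

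Suppose that a complex $Y$ is the union of a chain of subcomplexes $Y_n$ which is eventually constant in each degree. Then $0\to\coprod_n Y_n\to\coprod_n Y_n\to Y\to0$ is degreewise split exact, so $Y$ is a homotopy colimit of the $Y_n$ both in $\K(\Gcal)$ and in $\D(\Gcal)$. This applies to the brutal truncations
\[\sigma_nY=(\cdots\to0\to Y^{-n}\to Y^{-n+1}\to\cdots).\]

\subsection{Recollements}\label{prelim:recollements}
We say that \newterm{Krause's recollement exists} for $\Gcal$ if both $Q$ and the inclusion $\Kac(\inj\Gcal)\subseteq\K(\inj\Gcal)$ have adjoints on both sides. The right adjoints always exist, and each of the two left adjoints exists if and only if the other does; see \cite[\S3]{K05} and \cite[\S4.9]{K10}. The left adjoint $Q_l$ of $Q$ is then fully faithful. To produce adjoints we use the dual of a result of Neeman.

\begin{prop}[{\cite[Proposition~1.4]{Nee10}}]\label{prop:neeman}
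Let $\Scal$ be a thick subcategory of a triangulated category $\Tcal$ in which idempotents split. Assume that every $Y\in\Tcal$ has an $\Scal$-preenvelope, that is, a morphism $Y\to N$ with $N\in\Scal$ such that $\Hom_\Tcal(N,X)\to\Hom_\Tcal(Y,X)$ is onto for all $X\in\Scal$. Then the inclusion of $\Scal$ has a left adjoint.
\end{prop}

Idempotents split in $\K(\inj\Gcal)$, because it has countable coproducts \cite{BN}.

\subsection{Dualizable categories}
\begin{dfn}\label{dfn:dualizable}
A triangulated category $\Dcal$ with coproducts is \newterm{dualizable} if there are a compactly generated triangulated category $\Tcal$ and coproduct-preserving triangle functors $\iota\colon\Dcal\to\Tcal$ and $\rho\colon\Tcal\to\Dcal$ with $\rho\iota\cong\id_\Dcal$.
\end{dfn}

A presentable stable $\infty$-category is dualizable in the usual sense exactly when it is a retract of a compactly generated one \cite[Proposition~D.7.3.1]{Lur}. Its homotopy category then satisfies Definition~\ref{dfn:dualizable}; for the converse, see Remark~\ref{rmk:infty}. The next lemma belongs to Krause's theory of purity \cite{K00}. We include a short proof.

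\begin{lemma}\label{lemma:images}
Let $\Tcal$ be a compactly generated triangulated category and $H\colon\Tcal\to\Gcal$ a homological functor which preserves coproducts. For any $Y\in\Tcal$, the object $H(Y)$ is the sum of the images of the maps $H(g)$, where $g\colon C\to Y$ runs over the morphisms with $C$ compact.
\end{lemma}

\begin{proof}
Choose a morphism $\varphi\colon H(Y)\to E$ to an injective object whose kernel is the sum in question. By Brown representability \cite{Nee96}, there is $W\in\Tcal$ with $\Hom_\Gcal(H(-),E)\cong\Hom_\Tcal(-,W)$. For any set $I$, the composite
\[H(W)^{(I)}\cong H(W^{(I)})\to H(W^I)\to H(W)^I\]
is the canonical monomorphism. Hence $H(W^{(I)})\to H(W^I)$ is monic, and so every morphism $W^{(I)}\to W$ extends to $W^I$. By \cite[Theorem~1.8]{K00}, this means that $W$ is pure-injective, and therefore a morphism $Y\to W$ is zero if its composites with all morphisms from compact objects are zero. The morphism corresponding to $\varphi$ has this property, so $\varphi=0$.
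\end{proof}

\section{The existence of Krause's recollement}\label{sec:existence}

We first give a criterion valid in every Grothendieck category. We then verify it for dualizable derived categories, and finally specialize to the locally coherent case.

\subsection{Stable effacements}

\begin{dfn}
A \newterm{stable effacement} of an object $U\in\Gcal$ is an epimorphism $p\colon U'\to U$ such that the map $\Hom_\K(U,X)\to\Hom_\K(U',X)$ is zero for every $X\in\Kac(\inj\Gcal)$.
\end{dfn}

The objects which have a stable effacement are closed under coproducts and quotients. So if the objects of a generating set have one, then all objects do. The definition and the following lemma are modelled on Roos' description of exact products by projective effacements \cite[\S1]{Roo}.

\begin{lemma}\label{lemma:effacement}
Let $\Xcal$ be a class of acyclic complexes over $\Gcal$ which is closed under termwise products. Every $U\in\Gcal$ admits an epimorphism $p\colon U'\to U$ such that $\Hom_\K(p,X)=0$ for all $X\in\Xcal$. If $\Gcal$ is locally finitely presented and $U\in\fp\Gcal$, we can take $U'\in\fp\Gcal$.
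\end{lemma}

\begin{proof}
Fix a generator $G$. Each subset $S\subseteq\Hom_\Gcal(G,U)$ defines a morphism $p_S\colon G^{(S)}\to U$. Let $\Sigma$ be the set of those $S$ for which $p_S$ is epic, and suppose that none of these $p_S$ has the required property. For each $S\in\Sigma$, choose $X_S\in\Xcal$ and $f_S\colon U\to X_S$ with $f_Sp_S\neq0$ in $\K(\Gcal)$.

The complex $X=\prod_{S\in\Sigma}X_S$ is acyclic, and the $f_S$ define a morphism $f\colon U\to Z^0X$. Pulling back the epimorphism $X^{-1}\to Z^0X$ along $f$, we get an epimorphism $q\colon V\to U$ with $fq=0$ in $\K(\Gcal)$. The set $S=\{qg\mid g\colon G\to V\}$ belongs to $\Sigma$, and $p_S$ factors through $q$. Hence $f_Sp_S=0$, a contradiction.

For the last claim, write $U'$ as a direct limit of finitely presented objects. Since $U$ is finitely generated, one of them maps onto $U$, and we replace $U'$ by it.
\end{proof}

\begin{thm}\label{thm:criterion}
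The following are equivalent for a Grothendieck category $\Gcal$:
\begin{enumerate}[label=(\roman*)]
\item Krause's recollement exists for $\Gcal$,
\item every product of acyclic complexes of injectives is acyclic,
\item every object of $\Gcal$ has a stable effacement.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$: The functor $Q$ has a left adjoint, so it preserves products.

$(ii)\Rightarrow(iii)$: Apply Lemma~\ref{lemma:effacement} to the class of acyclic complexes of injectives.

$(iii)\Rightarrow(i)$: By Proposition~\ref{prop:neeman}, it suffices to find a $\Kac(\inj\Gcal)$-preenvelope of a given $Y\in\K(\inj\Gcal)$. We construct a sequence in $\K(\Gcal)$ starting with $Y_0=Y$. Given $Y_n$, choose a stable effacement $p_j\colon U_j\to Z^jY_n$ for each integer $j$. Together they define a morphism $g_n$, which we complete to a triangle
\[\coprod_{j}U_j[-j]\xrightarrow{\ g_n\ }Y_n\to Y_{n+1}\xrightarrow{+}.\]
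Since $g_n$ is epic on cohomology, $Y_n\to Y_{n+1}$ is zero on cohomology. Therefore the homotopy colimit $N$ of the sequence in $\K(\Gcal)$ is acyclic, and so is $I_\lambda N$.

Let $X\in\Kac(\inj\Gcal)$. The $j$-th component of $g_n$ factors through $p_j[-j]$, so $\Hom_\K(g_n,X)=0$. Hence each map $\Hom_\K(Y_{n+1},X)\to\Hom_\K(Y_n,X)$ is onto. It follows that the composite
\[\Hom_\K(I_\lambda N,X)\cong\Hom_\K(N,X)\to\varprojlim\Hom_\K(Y_n,X)\to\Hom_\K(Y,X)\]
is onto, and $Y\to I_\lambda N$ is the desired preenvelope.
\end{proof}

The first case of the next corollary is Gillespie's result \cite[\S5]{Gil}.

\begin{cor}\label{cor:roos}
Krause's recollement exists if $\Gcal$ has a generating set of objects of finite projective dimension, or if $\Gcal$ satisfies $\Abfs d$ for some $d\geq0$.
\end{cor}

\begin{proof}
If $U$ has finite projective dimension, then $\id_U$ is a stable effacement by \eqref{eq:shift}. In the second case, let $X_i\in\Kac(\inj\Gcal)$ be a family. Each $\sigma_{d+1}X_i$ is an injective resolution starting in degree $-d-1$, so $H^0(\prod_iX_i)=H^0(\prod_i\sigma_{d+1}X_i)=0$. By shifting, $\prod_iX_i$ is acyclic.
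\end{proof}

\subsection{Dualizable derived categories}

The proofs in \cite{K05,HP} rely on compact generation of $\K(\inj\Gcal)$, which is not available in general. We test products against brutal truncations instead. The idea of truncating each factor at its own level comes from the characterization of dualizable $\infty$-categories by the axiom $\mathsf{Ab6}$, see \cite{Ef24}.

\begin{thm}\label{thm:dualizable}
Let $\Gcal$ be a Grothendieck category such that $\D(\Gcal)$ is dualizable. Then Krause's recollement exists for $\Gcal$. In particular, it exists whenever $\D(\Gcal)$ is compactly generated.
\end{thm}

\begin{proof}
Let $\iota\colon\D(\Gcal)\to\Tcal$ and $\rho\colon\Tcal\to\D(\Gcal)$ be as in Definition~\ref{dfn:dualizable}. By \S\ref{prelim:hocolim}, for every complex $Y$ and every compact $C\in\Tcal$ we have
\begin{equation}\label{eq:colim}
\varinjlim_n\Hom_\Tcal(C,\iota\sigma_nY)\cong\Hom_\Tcal(C,\iota Y).
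\end{equation}
Let $P$ be the termwise product of a family $(X_i\mid i\in I)$ of acyclic complexes of injectives. We claim that $\rho(g)=0$ for every morphism $g\colon C\to\iota P$ with $C$ compact.

By \eqref{eq:colim}, $g$ lifts to some $g'\colon C\to\iota\sigma_nP$. Since $\sigma_nP=\prod_i\sigma_nX_i$, the projections give morphisms $g_i\colon C\to\iota\sigma_nX_i$. Now $\iota X_i=0$, so by \eqref{eq:colim} again there is $n_i\geq n$ such that $g_i$ becomes zero in $\iota\sigma_{n_i}X_i$. Consider the termwise product
\[P'=\prod_{i\in I}\sigma_{n_i}X_i,\qquad\text{so that}\qquad\sigma_nP\subseteq P'\subseteq P.\]
Let $g''\colon C\to\iota P'$ be induced by $g'$, and let $\pi_i\colon P'\to\sigma_{n_i}X_i$ be the projections. By the choice of $n_i$ we have $\iota(\pi_i)g''=0$ for all $i$. Applying $\rho$ and identifying $\rho\iota$ with the identity, we obtain a morphism $\rho(g'')\colon\rho C\to P'$ in $\D(\Gcal)$ with $\pi_i\rho(g'')=0$ for all $i$. The complexes $\sigma_{n_i}X_i$ are dg-injective, so $P'$ is their product in $\D(\Gcal)$. Thus $\rho(g'')=0$. As $g$ factors through $g''$, the claim follows.

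Lemma~\ref{lemma:images}, applied to the functor $H^j\circ\rho$ and the object $\iota P$, now gives $H^jP\cong H^j(\rho\iota P)=0$ for all $j$. We conclude by Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{The locally coherent case}

Let $\Gcal$ be locally coherent. We call a morphism $p\colon U'\to U$ of $\fp\Gcal$ \newterm{$\Ext$-nilpotent} if for every sequence of objects $M_0=U,M_1,M_2,\dots$ of $\fp\Gcal$ and of classes $\xi_n\in\Ext^1(M_n,M_{n+1})$, there is $n\geq1$ with
\[\xi_{n-1}\cdots\xi_0\,p=0\quad\text{in }\Ext^n(U',M_n).\]
By \eqref{eq:stovicek}, it makes no difference whether these groups are computed in $\fp\Gcal$ or in $\Gcal$.

\begin{thm}\label{thm:coherent}
The following are equivalent for a locally coherent Grothendieck category $\Gcal$:
\begin{enumerate}[label=(\roman*)]
\item Krause's recollement exists for $\Gcal$,
\item $\D(\Gcal)$ is dualizable,
\item every object of $\fp\Gcal$ is the target of an $\Ext$-nilpotent epimorphism of $\fp\Gcal$.
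\end{enumerate}
\end{thm}

\begin{proof}
$(ii)\Rightarrow(i)$: This is Theorem~\ref{thm:dualizable}.

$(i)\Rightarrow(ii)$: Both $Q_l$ and $Q$ are left adjoints, so they preserve coproducts. We have $QQ_l\cong\id$, and $\K(\inj\Gcal)$ is compactly generated.

$(i)\Rightarrow(iii)$: By Theorem~\ref{thm:criterion} and Lemma~\ref{lemma:effacement}, any $U\in\fp\Gcal$ has a stable effacement $p\colon U'\to U$ with $U'\in\fp\Gcal$. Classes $\xi_n$ as above give a sequence
\[I_\lambda M_0\to I_\lambda M_1[1]\to I_\lambda M_2[2]\to\cdots\]
in $\K(\inj\Gcal)$. Its homotopy colimit $X$ is acyclic, since $H^jX\cong\varinjlim H^j(M_n[n])=0$. Hence the composite $I_\lambda U'\to I_\lambda U\to X$ is zero. As $I_\lambda U'$ is compact, $I_\lambda U'\to I_\lambda M_n[n]$ is already zero for large $n$. So $p$ is $\Ext$-nilpotent.

$(iii)\Rightarrow(i)$: Since $\fp\Gcal$ generates $\Gcal$, by Theorem~\ref{thm:criterion} it is enough to check that an $\Ext$-nilpotent epimorphism $p\colon U'\to U$ is a stable effacement. Let $X\in\Kac(\inj\Gcal)$ and $f_0\colon M_0=U\to Z^0X$. Suppose that $f_n\colon M_n\to Z^{-n}X$ has been defined, with $M_n\in\fp\Gcal$. The pullback of $X^{-n-1}\to Z^{-n}X$ along $f_n$ maps onto $M_n$, so it receives a morphism from some $N_n\in\fp\Gcal$ which still maps onto $M_n$. We obtain a commutative diagram with exact rows
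\[\begin{tikzcd}[row sep=1.5pc]
0\arrow{r}&M_{n+1}\arrow{r}\arrow{d}{f_{n+1}}&N_n\arrow{r}\arrow{d}&M_n\arrow{r}\arrow{d}{f_n}&0\\
0\arrow{r}&Z^{-n-1}X\arrow{r}&X^{-n-1}\arrow{r}&Z^{-n}X\arrow{r}&0,
\end{tikzcd}\]
and $M_{n+1}\in\fp\Gcal$ by local coherence. The class $\xi_n$ of the top row satisfies $\zeta_nf_n=f_{n+1}\xi_n$. For a suitable $n\geq1$ we therefore have
\[\zeta_{n-1}\cdots\zeta_0f_0\,p=f_n\xi_{n-1}\cdots\xi_0\,p=0.\]
By \eqref{eq:shift}, $f_0p=0$ in $\K(\Gcal)$.
\end{proof}

\begin{rmk}\label{rmk:infty}
The retract argument for $(i)\Rightarrow(ii)$ is the one used for algebraic stacks by Drinfeld and Gaitsgory \cite{DG}. It only needs $\K(\inj\Gcal)$ to be dualizable. Hence $(i)\Leftrightarrow(ii)$ also holds for Efimov's coherently assembled categories, which have this property \cite{Ef26}.

The argument also works for the enhancements. If $(i)$ holds, then $Q$ underlies a localization of presentable stable $\infty$-categories which preserves coproducts and products, and so has a fully faithful left adjoint. Thus, for locally coherent $\Gcal$, condition $(ii)$ is equivalent to dualizability of the derived $\infty$-category.
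\end{rmk}

\begin{ex}
Some hypothesis on $\Gcal$ is needed for $(i)\Rightarrow(ii)$. Let $\Gcal\neq0$ be a Grothendieck category with no simple objects in which all short exact sequences split \cite{GO}. Then $\Kac(\inj\Gcal)=0$, so the recollement exists. Suppose that there are $\iota$ and $\rho$ as in Definition~\ref{dfn:dualizable}, and let $0\neq U\in\Gcal$. By Lemma~\ref{lemma:images}, there is a morphism $g\colon C\to\iota U$, with $C$ compact, such that the image $V\subseteq U$ of $H^0\rho(g)$ is non-zero. Since there are no simple objects, we can write $V=\coprod_{n\geq0}V_n$ with all $V_n\neq0$, and $U=V'\oplus V$. By compactness, $g$ factors through $\iota(V'\oplus V_0\oplus\dots\oplus V_m)$ for some $m$. Then $V\subseteq V'\oplus V_0\oplus\dots\oplus V_m$, which is absurd.
\end{ex}

\section{A recollement without compact objects}\label{sec:example}

The aim of this section is to show that dualizability cannot be replaced by compact generation in Theorem~\ref{thm:coherent}.

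\subsection{Categories with exact products}
We first observe that an example cannot have exact products. The proof imitates the fact that the identity minus a compact operator is Fredholm.

\begin{prop}\label{prop:exact-products}
If $\Gcal$ is locally finitely presented and has exact products, then $\D(\Gcal)$ is compactly generated.
\end{prop}

\begin{proof}
Let $U\in\fp\Gcal$. Applying Lemma~\ref{lemma:effacement} twice to the class of all acyclic complexes, we find epimorphisms $p\colon U'\to U$ and $q\colon U''\to U'$ in $\fp\Gcal$ which induce zero on $\Hom_\K(-,X)$ for every acyclic $X$. Taking for $X$ a short exact sequence ending in $U$, we see that $p$ lifts along every epimorphism onto $U$. In particular, $p=pqs$ for some $s\colon U'\to U''$.

Put $a=qs$, and let $C_U$ be the cone of $1-a\colon U'\to U'$. For $X$ acyclic, $1-a$ acts as the identity on $\Hom_\K(U',X)$, so $\Hom_\K(C_U,X)=0$. Hence $\Hom_\D(C_U,-)\cong\Hom_\K(C_U,-)$. This functor preserves coproducts, since $C_U$ is a bounded complex of finitely presented objects. So $C_U$ is compact in $\D(\Gcal)$.

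As $p(1-a)=0$, the morphism $p$ factors as $U'\to C_U\to U$. Suppose that $\Hom_\D(C_U,Y[j])=0$ for all $U$ and $j$. Then for every $f\colon U\to Z^jY$ the composite $fp$ lifts to $Y^{j-1}$, so the image of $f$ lies in the coboundaries. Thus $Y$ is acyclic, and the objects $C_U$ generate $\D(\Gcal)$.
\end{proof}

\subsection{The construction}

\begin{setting}\label{setting}
Let $k$ be a field. Consider the quiver with vertices $0,1,2,\dots$ and arrows
\[a_{i,l}\colon i\to i+1\quad(0\leq l\leq i),\qquad\text{with relations}\qquad a_{i+1,l}\,a_{i,l}=0\quad(0\leq l\leq i).\]
Let $\Rcal$ be the category of its representations over $k$ which satisfy the relations. Let $\Gcal\subseteq\Rcal$ consist of the unions of subrepresentations of finite total dimension.
\end{setting}

The subcategory $\Gcal$ is closed under subobjects, quotients and coproducts in $\Rcal$. It is a locally finite Grothendieck category, and $\fp\Gcal$ consists of the finite-dimensional representations. A representation lies in $\Gcal$ if and only if each of its elements is killed by all sufficiently long paths.

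We call $l$ the \newterm{label} of $a_{i,l}$, and we call a path \newterm{reduced} if no two consecutive arrows in it have the same label. For $M\in\Rcal$, let $M_i$ be the space at the vertex $i$, and let $M_{\geq m}$ be the subrepresentation formed by the $M_i$ with $i\geq m$. The projective object $P(i)$ of $\Rcal$ with $\Hom(P(i),M)\cong M_i$ has the reduced paths starting at $i$ as a basis. The objects $P(i)/P(i)_{\geq m}$ with $m>i$ generate $\Gcal$. The injective object $I(j)$ of $\Rcal$ with $\Hom(M,I(j))\cong M_j^*$ is finite-dimensional, because only finitely many paths end at $j$. It is therefore an injective object of $\Gcal$.

\begin{lemma}\label{lemma:ab4}
In Setting~\ref{setting}, $\Gcal$ satisfies $\Abfs 1$.
\end{lemma}

\begin{proof}
Fix $m>i$ and put $P=P(i)$. Let $F$ be the direct sum of copies of $P(m)$ indexed by the reduced paths $w$ from $i$ to $m$. Write $(w,v)$ for the path $v$ in the copy indexed by $w$, and define $F\to P_{\geq m}$ by $(w,v)\mapsto vw$. Each basis element of $P_{\geq m+1}$ is uniquely of the form $vw$ with $v$ of positive length, and we send it to $(w,v)$. This is a morphism $P_{\geq m+1}\to F$, since an arrow kills $vw$ if and only if it kills $v$. Thus the inclusion $P_{\geq m+1}\subseteq P_{\geq m}$ factors through the projective object $F$ of $\Rcal$.

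Let $p\colon U'=P/P_{\geq m+1}\to U=P/P_{\geq m}$ be the projection. We claim that $\Hom_\K(p,X)=0$ for every $X\in\K(\inj\Gcal)$ with $H^0X=H^{-1}X=0$. Given $f\colon U\to Z^0X$, lift the composite $P\to U\to Z^0X$ to $g\colon P\to X^{-1}$. Then $g$ maps $P_{\geq m}$ into $Z^{-1}X$, which is the image of $d\colon X^{-2}\to X^{-1}$. By the previous paragraph, there is $h\colon P_{\geq m+1}\to X^{-2}$ such that $dh$ is the restriction of $g$.

The representation $P_{\geq m+1}$ is finitely generated and $X^{-2}\in\Gcal$, so $h$ vanishes on $P_{\geq r}$ for some $r>m$. Since $X^{-2}$ is injective in $\Gcal$ and $P/P_{\geq r}\in\Gcal$, we can extend $h$ to $\tilde h\colon P\to X^{-2}$. Now $g-d\tilde h$ vanishes on $P_{\geq m+1}$, and it induces a lift $U'\to X^{-1}$ of $fp$. This proves the claim.

Finally, let $(E_\alpha)$ be a family of injective resolutions and $n\geq2$. The claim applies to each $E_\alpha[n]$, so $\Hom_\K(p,\prod_\alpha E_\alpha[n])=0$. As $p$ is epic, every morphism $U\to Z^n(\prod_\alpha E_\alpha)$ has image in the coboundaries. The objects $U$ generate $\Gcal$, hence $H^n(\prod_\alpha E_\alpha)=0$.
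\end{proof}

The arrow $a_{j,l}$ induces a morphism $I(j+1)\to I(j)$. For fixed $l\geq0$, the arrows with label $l$ thus give a complex of injectives
\[X(l)=(\cdots\to I(l+2)\to I(l+1)\to I(l)\to0\to\cdots),\]
where $I(l)$ is in degree zero. For $M\in\Rcal$, the complex $\Hom(M,X(l))$ is the $k$-dual of
\begin{equation}\label{eq:test}
0\to M_l\xrightarrow{a_{l,l}}M_{l+1}\xrightarrow{a_{l+1,l}}M_{l+2}\to\cdots.
\end{equation}

\begin{lemma}\label{lemma:acyclic}
Each complex $X(l)$ is acyclic.
\end{lemma}

\begin{proof}
We have to show that \eqref{eq:test} is exact for every $M=P(i)$. For $j\geq l$, the kernel of $a_{j,l}$ on $P(i)_j$ is spanned by the reduced paths whose last arrow has label $l$. If $j>l$, these span the image of $a_{j-1,l}$. If $j=l$ there are no such paths, because the arrows ending at $l$ have labels at most $l-1$.
\end{proof}

\begin{thm}\label{thm:example}
In Setting~\ref{setting}, Krause's recollement exists for $\Gcal$ and $\D(\Gcal)$ is dualizable. However, $\Gcal$ has no non-zero object of finite projective dimension, and $\D(\Gcal)$ has no non-zero compact object.
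\end{thm}

\begin{proof}
The first sentence follows from Lemma~\ref{lemma:ab4}, Corollary~\ref{cor:roos} and Theorem~\ref{thm:coherent}.

Let $M\in\Gcal$ have finite projective dimension. By \eqref{eq:shift} and Lemma~\ref{lemma:acyclic}, all the complexes $\Hom(M,X(l))$ are exact. So \eqref{eq:test} is exact, and $a_{l,l}$ is injective on $M_l$ for every $l$. Thus none of the paths $a_{r,r}\cdots a_{l+1,l+1}a_{l,l}$ kills a non-zero element of $M_l$. Since $M\in\Gcal$, this forces $M=0$.

Now let $C$ be compact in $\D(\Gcal)$. By \S\ref{prelim:complexes}, we may assume that $C$ is a bounded complex of finite-dimensional representations. For any $X\in\Kac(\inj\Gcal)$ we have
\begin{equation}\label{eq:orthogonal}
\Hom_\K(C,X)\cong\varinjlim\Hom_\K(C,\sigma_nX)\cong\varinjlim\Hom_\D(C,\sigma_nX)\cong\Hom_\D(C,X)=0.
\end{equation}
Here we used, in order, that $C$ is bounded, that $\sigma_nX$ is dg-injective, and that $C$ is compact.

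Suppose that $C$ is not acyclic, and let $l$ be the largest vertex at which the complex of vector spaces $C_l$ is not acyclic. Then $\Hom_\K(C,I(j)[t])\cong H^{-t}(C_j)^*$ vanishes for all $j>l$ and all $t$. We have $\sigma_0X(l)=I(l)$ and $\sigma_nX(l)/\sigma_{n-1}X(l)=I(l+n)[n]$ for $n\geq1$. Therefore
\[\Hom_\K(C,X(l)[t])\cong\Hom_\K(C,I(l)[t])\cong H^{-t}(C_l)^*.\]
This is non-zero for some $t$, contradicting \eqref{eq:orthogonal}.
\end{proof}

\begin{rmk}
The image of $Q_l$ is a non-zero smashing subcategory of the compactly generated category $\K(\inj\Gcal)$, and by the theorem it contains no non-zero compact object. So the telescope conjecture fails in $\K(\inj\Gcal)$, as it does in Keller's example for the derived category of a ring \cite{Kel2}. The proof also shows that no non-zero object of $\Gcal$ is left orthogonal to $\Kac(\inj\Gcal)$. Hence stable effacements cannot be replaced by orthogonal generators in Theorem~\ref{thm:criterion}.
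\end{rmk}

\section{Invariance under bounded derived equivalences}\label{sec:equivalence}

We return to an arbitrary Grothendieck category $\Gcal$. Our plan is to reconstruct $\K(\inj\Gcal)$, together with its acyclic objects, from the dg enhancement of $\D^b(\Gcal)$.

\subsection{Cauchy sequences}
Let $\Bcal(\Gcal)$ be the dg category of bounded below complexes of injectives with bounded cohomology. We identify $\D^b(\Gcal)$ with the full subcategory $H^0\Bcal(\Gcal)$ of $\K(\inj\Gcal)$. Each $B\in\D^b(\Gcal)$ is of the form $I_\lambda B'$ for a bounded complex $B'$, so that $\Hom_\K(B,-)\cong\Hom_\K(B',-)$ on $\K(\inj\Gcal)$. This has the following consequence.
\begin{enumerate}
\item[$(\ast)$] For each $B\in\D^b(\Gcal)$ there is $m$ such that $\Hom_\K(B,u)$ is bijective for every chain map $u$ between complexes of injectives which is an isomorphism in all degrees $j$ with $|j|\leq m$.
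\end{enumerate}

Following \cite{K20}, a sequence $B_0\to B_1\to\cdots$ in $\D^b(\Gcal)$ is \newterm{Cauchy} if for each $B\in\D^b(\Gcal)$ the map $\Hom(B,B_n)\to\Hom(B,B_{n+1})$ is bijective for $n\gg0$.

\begin{lemma}\label{lemma:cauchy}
Every $X\in\K(\inj\Gcal)$ is a homotopy colimit in $\K(\inj\Gcal)$ of a Cauchy sequence in $\D^b(\Gcal)$.
\end{lemma}

\begin{proof}
The subcomplexes $X_n=(X^{-n}\to\cdots\to X^{n-1}\to Z^nX)$ have homotopy colimit $X$ in $\K(\Gcal)$. Applying $I_\lambda$, we see that $X$ is a homotopy colimit of the $B_n=I_\lambda X_n$ in $\K(\inj\Gcal)$. We may take
\[B_n=(X^{-n}\to\cdots\to X^n\to J^0\to J^1\to\cdots),\]
where $J$ is an injective resolution of $X^n/Z^nX$. As $X$ has injective terms, the inclusion $X_n\subseteq X$ extends to a chain map $B_n\to X$ which is the identity in the degrees $|j|\leq n$. By $(\ast)$, the map $\Hom_\K(B,B_n)\to\Hom_\K(B,X)$ is bijective for $n\gg0$. So the sequence is Cauchy.
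\end{proof}

The objects of $\D^b(\Gcal)$ need not be compact in $\K(\inj\Gcal)$, but they behave as if they were with respect to Cauchy sequences.

\begin{lemma}\label{lemma:small}
Let $X$ be a homotopy colimit in $\K(\inj\Gcal)$ of a Cauchy sequence $(B_n)$. Then $\varinjlim\Hom_\K(B,B_n)\to\Hom_\K(B,X)$ is bijective for every $B\in\D^b(\Gcal)$.
\end{lemma}

\begin{proof}
Let $C_n$ be a cone of $B_n\to B_{n+1}$. For each $B\in\D^b(\Gcal)$ we have $\Hom_\K(B,C_n)=0$ for $n\gg0$. Apply this to $B=I_\lambda M[-j]$, where $M$ is the coproduct of all the objects $Z^tC_n$. We find that, for each $j$ and for $n\gg0$, the inclusion $Z^jC_n\subseteq C_n^j$ lifts to $C_n^{j-1}$. That is, $C_n^{j-1}\to Z^jC_n$ is a split epimorphism. In particular, $Z^jC_n$ is injective.

If this holds for all $|j|\leq m+1$, we can split off from $C_n$ a contractible summand so that the complement vanishes in the degrees $|j|\leq m$. We may therefore assume that, for each $j$, we have $C_n^j=0$ for $n\gg0$.

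Now replace $B_{n+1}$, inductively, by the mapping cone of a chain map representing $C_n[-1]\to B_n$. This gives an isomorphic sequence in which $B_n$ is a subcomplex of $B_{n+1}$ with quotient $C_n$. The new sequence is eventually constant in each degree. Its union is then a complex of injectives, and it is a homotopy colimit in $\K(\Gcal)$ by \S\ref{prelim:hocolim}. Applying $I_\lambda$, it is also one in $\K(\inj\Gcal)$. So we may take $X$ to be this union, and the lemma follows from $(\ast)$.
\end{proof}

We pass to a universe in which $\Bcal(\Gcal)$ is small, and consider the derived category $\D(\Bcal(\Gcal))$ of its right dg modules \cite{Kel1}. There is a triangle functor
\[h\colon\K(\inj\Gcal)\to\D(\Bcal(\Gcal)),\qquad X\mapsto\HOM(-,X)|_{\Bcal(\Gcal)}.\]
For $B\in\D^b(\Gcal)$, the Yoneda lemma gives $\Hom(hB,N)\cong H^0N(B)$ for every dg module $N$. Hence the objects $hB$ are compact and detect isomorphisms, and $h$ induces bijections $\Hom_\K(B,Y)\cong\Hom(hB,hY)$ for all $Y\in\K(\inj\Gcal)$.

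\begin{prop}\label{prop:completion}
The functor $h$ is fully faithful. Its essential image consists of the homotopy colimits of the sequences $(hB_n)$, where $(B_n)$ is a Cauchy sequence in $\D^b(\Gcal)$.
\end{prop}

\begin{proof}
Let $(B_n)$ be a Cauchy sequence. Let $X$ be its homotopy colimit in $\K(\inj\Gcal)$, and let $N$ be the homotopy colimit of $(hB_n)$. The canonical morphism $\gamma\colon\coprod hB_n\to h(\coprod B_n)$ fits in a morphism of triangles
\[\begin{tikzcd}[row sep=1.5pc]
\coprod hB_n\arrow{r}\arrow{d}{\gamma}&\coprod hB_n\arrow{r}\arrow{d}{\gamma}&N\arrow{r}{+}\arrow{d}{\delta}&{}\\
h(\coprod B_n)\arrow{r}&h(\coprod B_n)\arrow{r}&hX\arrow{r}{+}&{}
\end{tikzcd}\]
For $B\in\D^b(\Gcal)$, the map $\Hom(hB,\delta)$ identifies with the bijection of Lemma~\ref{lemma:small}. So $\delta$ is an isomorphism. Together with Lemma~\ref{lemma:cauchy}, this gives the description of the image.

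For any $Y\in\K(\inj\Gcal)$, the map
\[\Hom_\K(\textstyle\coprod B_n,Y)\to\Hom(\coprod hB_n,hY),\qquad f\mapsto h(f)\gamma,\]
is a product of Yoneda bijections. By the five lemma, the map $\Hom_\K(X,Y)\to\Hom(N,hY)$ sending $f$ to $h(f)\delta$ is bijective too. Hence $h$ is bijective on $\Hom_\K(X,Y)$. By Lemma~\ref{lemma:cauchy}, $X$ can be any object of $\K(\inj\Gcal)$.
\end{proof}

\subsection{The equivalence}

We use the theorem of Canonaco, Neeman and Stellari \cite{CNS} that the bounded derived category of any abelian category has a unique dg enhancement. This means that any two pretriangulated dg categories whose homotopy categories are triangle equivalent to it are connected by a chain of quasi-equivalences.

\begin{thm}\label{thm:invariance}
Let $\Gcal$ and $\Hcal$ be Grothendieck categories such that $\D^b(\Gcal)$ and $\D^b(\Hcal)$ are triangle equivalent. Then there is a diagram, commutative up to natural isomorphism, whose vertical arrows are triangle equivalences:
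\[\begin{tikzcd}[row sep=1.5pc]
\Kac(\inj\Gcal)\arrow{r}\arrow{d}{\cong}&\K(\inj\Gcal)\arrow{r}{Q}\arrow{d}{\cong}[swap]{F}&\D(\Gcal)\arrow{d}{\cong}\\
\Kac(\inj\Hcal)\arrow{r}&\K(\inj\Hcal)\arrow{r}{Q}&\D(\Hcal).
\end{tikzcd}\]
Krause's recollement exists for $\Gcal$ if and only if it exists for $\Hcal$, and in that case the diagram is an equivalence of recollements.
\end{thm}

\begin{proof}
By \cite{CNS}, the dg categories $\Bcal(\Gcal)$ and $\Bcal(\Hcal)$ are connected by quasi-equivalences. These induce a triangle equivalence $\D(\Bcal(\Gcal))\cong\D(\Bcal(\Hcal))$ which restricts to an equivalence between the essential images of $\D^b(\Gcal)$ and $\D^b(\Hcal)$ under $h$. This equivalence and its inverse preserve Cauchy sequences and homotopy colimits. By Proposition~\ref{prop:completion}, we get a triangle equivalence $F\colon\K(\inj\Gcal)\to\K(\inj\Hcal)$ which takes $\D^b(\Gcal)$ onto $\D^b(\Hcal)$.

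Next, we have
\[\Kac(\inj\Gcal)=\{X\in\K(\inj\Gcal)\mid\Hom_\K(X,B)=0\text{ for all }B\in\D^b(\Gcal)\}.\]
The inclusion $\subseteq$ holds because each $B$ is dg-injective. The other one holds because $\Hom_\K(X,E[-j])\cong\Hom_\Gcal(H^jX,E)$ for every injective $E$. The same formula is valid for $\Hcal$. So $F$ restricts to an equivalence between the subcategories of acyclic complexes, and it induces one between the Verdier quotients. The last assertion follows, since adjoints are transported along equivalences and are unique up to isomorphism.
\end{proof}

If the given equivalence is induced by a chain of quasi-equivalences, then \cite{CNS} is not needed and $F$ can be chosen to extend it. For an arbitrary triangle equivalence we do not claim that $F$ extends it.

Recall from \cite{HP} that the singularity category of a locally coherent category $\Gcal$ is $\D^{\mathsf{sg}}(\Gcal)=\D^b(\fp\Gcal)/\D(\Gcal)^c$.

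\begin{cor}
Let $\Gcal$ and $\Hcal$ be locally coherent Grothendieck categories with $\D^b(\Gcal)\cong\D^b(\Hcal)$. Then $\D^b(\fp\Gcal)\cong\D^b(\fp\Hcal)$ and $\D^{\mathsf{sg}}(\Gcal)\cong\D^{\mathsf{sg}}(\Hcal)$.
\end{cor}

\begin{proof}
The equivalence $F$ preserves compact objects. By \eqref{eq:stovicek}, the induced equivalence $\D(\Gcal)\cong\D(\Hcal)$ takes $\D^b(\fp\Gcal)$ onto $\D^b(\fp\Hcal)$. It also takes $\D(\Gcal)^c$ onto $\D(\Hcal)^c$.
\end{proof}

\begin{cor}\label{cor:cotilting}
Let $R$ be any ring, and let $\Hcal$ be the heart of the $t$-structure in $\D(\Mod R)$ induced by a bounded cotilting complex. Then Krause's recollement exists for $\Hcal$, and it is equivalent to the one for $\Mod R$.
\end{cor}

\begin{proof}
The heart $\Hcal$ is a Grothendieck category by \cite[Proposition~3.10]{MV}, and $\D^b(\Hcal)\cong\D^b(\Mod R)$ by \cite[Corollary~5.2]{PV}. The recollement exists for $\Mod R$, so Theorem~\ref{thm:invariance} applies.
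\end{proof}

For $R$ commutative noetherian and $\Hcal$ locally coherent, Corollary~\ref{cor:cotilting} is the equivalence of recollements of \cite[Theorem~4.10]{HP}. We end by noting that an equivalence of unbounded derived categories would not suffice in Theorem~\ref{thm:invariance}.

\begin{ex}
Let $k$ be a field. Let $\Gcal$ be the category of graded $k[x]/(x^2)$-modules and $\Hcal$ the category of graded $x$-power torsion $k[x]$-modules, with $x$ of degree one. Koszul duality gives $\D(\Gcal)\cong\D(\Hcal)$. Indeed, if $S_i\in\Hcal$ is the simple module in degree $i$, the objects $S_i[i]$ form a set of compact tilting generators of $\D(\Hcal)$, and the category of modules over this set is $\Gcal$; see \cite{Kel1}. Now $\Hcal$ is hereditary, so $\Kac(\inj\Hcal)=0$. On the other hand, a complete resolution of $k$ is a non-zero object of $\Kac(\inj\Gcal)$.
\end{ex}

\end{document}
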